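\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbf Q}

\begin{document}

\title[Area expanding piecewise affine maps]{Invariant densities and natural extensions for typical area expanding piecewise affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider piecewise affine maps in any dimension that expand two-dimensional area, but may contract a direction. We show that an open and dense set of them have absolutely continuous invariant probability measures. Finitely many of these describe almost every orbit, they mix exponentially up to a period, and they have explicit natural extensions. Among the maps with an invariant cone, this set has full Lebesgue measure.
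\end{abstract}

\maketitle

\section{Introduction}

A piecewise affine map is obtained by cutting a region $X\subset\R^d$ into finitely many polytopes and sending each of them back into $X$ by an affine map. To study its typical orbits one looks for an invariant probability measure that is absolutely continuous with respect to Lebesgue measure, an \emph{acip} for short. If every direction is expanded, then an acip exists. This was proved by Lasota and Yorke \cite{LY} for $d=1$, by Buzzi \cite{Buz} for generic maps in higher dimension, and by Tsujii \cite{Ts1} in general. Bruin and Kalle \cite{BK} used Tsujii's theorem to lift Lebesgue measure to the Hofbauer tower, from which they built a geometric natural extension. They also showed by an example that it is not enough for the Jacobian to exceed $1$.

A basic example of what happens when only area is expanded is the fat baker's map of Alexander and Yorke \cite{AY},
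\begin{equation}\label{q:baker}
(x,y)\mapsto\big(2x\ (\mathrm{mod}\ 1),\ \lambda y+(1-\lambda)\lfloor 2x\rfloor\big),\qquad \tfrac12<\lambda<1 .
\end{equation}
Its natural measure is the product of Lebesgue measure and a Bernoulli convolution. It is singular if $1/\lambda$ is a Pisot number \cite{Erd} and absolutely continuous for almost every $\lambda$ \cite{Sol}. So the best one can hope for is that \emph{typical} area expanding maps have an acip.

For smooth maps, results of this kind were obtained by Tsujii for solenoidal skew products \cite{Ts2} (see also \cite{AGT}) and for partially hyperbolic surface endomorphisms \cite{Ts3}. There one can make arbitrarily many independent perturbations. A piecewise affine map has only finitely many parameters, and each of them acts again and again along an orbit. The earlier work we know of deals with this by imposing a transversality condition, which restricts the contraction rates. The closest result is that of Persson \cite{Per}, for a class of planar piecewise affine maps with fixed expanding and contracting axes; see also \cite{ST}.

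In this paper we fix any partition into convex polytopes, in any dimension $d\ge2$, and consider all maps whose branches expand two-dimensional area. In the plane this just says that the Jacobian exceeds $1$. Theorem~\ref{t:main} states that \emph{for an open and dense set of such maps the transfer operator is quasi-compact on a Sobolev space}. These maps have finitely many ergodic acips, whose basins cover almost all of $X$. We assume no hyperbolicity, Markov structure or bound on the contraction. Among the maps with an invariant cone, the set also has \emph{full Lebesgue measure}. We do not know whether it has full measure among the remaining maps.

In Section 2 we reduce the problem to an entropy inequality for all invariant measures. For this we adapt Tsujii's virtual expansion \cite{Ts4} to discontinuous maps, using Sobolev spaces as in \cite{Tho}, and we borrow Furstenberg's construction of stationary chains from large fibres \cite{Fur}. Section 3 contains our substitute for transversality. Higher derivatives in the parameter were used for a similar purpose by Hochman \cite{Hoc}, and dimension formulas valid for all ergodic measures of conformal systems appear in \cite{JR,BSS}; our argument is elementary and does not use these results. In Section 4 we treat the linear parts and complete the proof. The last section gives the natural extension and some examples.

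\section{A criterion for invariant densities}

\subsection{The class of transformations}
Let $d\ge2$ and let $X\subset\R^d$ be the union of compact convex polytopes $Z_1,\dots,Z_N$, $N\ge2$, with non-empty and pairwise disjoint interiors. We place the origin outside all their bounding hyperplanes. Given $A=(A_i)\in GL_d(\R)^N$ and $t=(t_i)\in(\R^d)^N$, put $f_i(x)=A_ix+t_i$ and let $T=f_i$ on $\operatorname{int}Z_i$. Let $\mathcal A$ be the open set of parameters $(A,t)$ such that for every $i$:
\begin{itemize}
\item[(c1)] $f_i(Z_i)\subset\operatorname{int}X$;
\item[(c2)] the product of the two smallest singular values of $A_i$ exceeds $1$.
\end{itemize}
By (c2) we have $J_i:=|\det A_i|>1$.

For a word $w=w_0\cdots w_{m-1}$ let $f_w=f_{w_{m-1}}\circ\dots\circ f_{w_0}$, with linear part $A_w$ and Jacobian $J_w$. The cylinder
\[Z_w=\{x: f_{w_0\cdots w_{k-1}}(x)\in Z_{w_k}\text{ for }0\le k<m\}\]
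is compact and convex. The transfer operator $\mathcal L$ satisfies
\[\mathcal L^m\varphi=\sum_{|w|=m}J_w^{-1}\,(1_{Z_w}\varphi)\circ f_w^{-1}.\]
Writing $A^*$ for the transpose, define
\[
M_m=\max_x\#\{w:|w|=m,\ x\in Z_w\},\qquad
V_m(s)=\max_{x,\,|\xi|=1}\sum_{\substack{|w|=m\\ x\in f_w(Z_w)}}\frac1{J_w|A_w^*\xi|^{2s}} .
\]

\subsection{A finite condition}
For $0<s<\frac12$ put
\[[\varphi]^2=\int|\xi|^{2s}|\hat\varphi(\xi)|^2d\xi=c_{d,s}\iint\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .\]
Let $H^s(X)$ be the space of $\varphi\in L^2(\R^d)$ that vanish outside $X$ and have $[\varphi]<\infty$. By a theorem of Strichartz \cite{Str} there is a constant $K_s$ such that $[1_Z\varphi]^2\le K_s[\varphi]^2$ for every convex set $Z$.

\begin{definition}
Let $\mathcal V$ be the set of $(A,t)\in\mathcal A$ such that $K_sM_mV_m(s)<1$ for some $m\ge1$ and some $s\in(0,\frac12)$.
\end{definition}

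The conditions $x\in Z_w$ and $x\in f_w(Z_w)$ are closed in $(x,A,t)$. Hence $M_m$ and $V_m(s)$ are upper semicontinuous in the parameter, and $\mathcal V$ is open.

\begin{proposition}\label{p:gap}
If $(A,t)\in\mathcal V$, then the following hold.
\begin{itemize}
\item[(i)] For some $s>0$, the operator $\mathcal L$ is quasi-compact on $H^s(X)$ with spectral radius $1$.
\item[(ii)] $T$ has a finite, non-zero number of ergodic acips. Their densities lie in $H^s(X)$, and Lebesgue almost every point is generic for one of them.
\item[(iii)] For some $q\ge1$, each ergodic acip of $T^q$ is exact and has exponential decay of correlations for Lipschitz observables.
\end{itemize}
\end{proposition}

\begin{proof}
Take $m$ and $s$ as in the definition. If $(\rho_a)$ is a finite family of real Lipschitz functions on $\R^d$ with $\sum\rho_a^2=1$, then
\begin{multline*}
\sum_a|(\rho_a\varphi)(x)-(\rho_a\varphi)(y)|^2\\
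=|\varphi(x)-\varphi(y)|^2+\operatorname{Re}\big(\varphi(x)\overline{\varphi(y)}\big)\sum_a|\rho_a(x)-\rho_a(y)|^2 .
\end{multline*}
Integrating gives
\begin{equation}\label{q:loc}
\sum_a[\rho_a\varphi]^2=[\varphi]^2+O(\|\varphi\|_2^2).
\end{equation}
Choose the family so that the supports meeting $X$ are very small. By compactness we can arrange that the $m$-cylinders meeting any one support have a common point, and likewise for their images $f_w(Z_w)$.

Put $\varphi_{a,w}=(\rho_a\circ f_w)1_{Z_w}\varphi$. The Fourier transform of $\rho_a\mathcal L^m\varphi$ at $\xi$ is bounded in modulus by $\sum_w|\hat\varphi_{a,w}(A_w^*\xi)|$, where only words with $f_w(Z_w)\cap\operatorname{supp}\rho_a\ne\emptyset$ contribute. By the Cauchy--Schwarz inequality,
\[
[\rho_a\mathcal L^m\varphi]^2\le V_m(s)\sum_w\int J_w|A_w^*\xi|^{2s}|\hat\varphi_{a,w}(A_w^*\xi)|^2d\xi=V_m(s)\sum_w[\varphi_{a,w}]^2 .
\]
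Sum over $a$ and apply \eqref{q:loc} repeatedly. Up to errors $O(\|\varphi\|_2^2)$ we get
\[
[\mathcal L^m\varphi]^2\le V_m(s)\sum_w[1_{Z_w}\varphi]^2\le V_m(s)\sum_{a,w}[1_{Z_w}\rho_a\varphi]^2\le K_sM_mV_m(s)[\varphi]^2 .
\]
Splitting into high and low frequencies shows that $\|\varphi\|_2\le\varepsilon[\varphi]+C_\varepsilon\|\varphi\|_1$ for each $\varepsilon>0$. Therefore $[\mathcal L^m\varphi]\le\kappa[\varphi]+C\|\varphi\|_1$ with $\kappa<1$.

The rest is standard. The operator $\mathcal L$ is bounded on $H^s(X)$, which embeds compactly and densely in $L^1(X)$, and it is positive and preserves integrals. The theorem of Ionescu Tulcea and Marinescu \cite{ITM} gives (i). The peripheral eigenvalues are semisimple and, by positivity, roots of unity. So for some $q$ the operators $\mathcal L^{qn}$ converge to a finite rank projection, exponentially fast on $H^s(X)$ and strongly on $L^1(X)$. This gives (iii) and the statements on acips in (ii). Finally, the set of points generic for no ergodic acip is invariant. It is null for the invariant density $\lim\frac1n\sum_{k<n}\mathcal L^k1_X$, so it is Lebesgue null.
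\end{proof}

The factor $M_m$ is easy to control. Here and below we fix $A$ and vary the map through the parameters $(zA,t)$, where $z>0$.

\begin{lemma}\label{l:mult}
For every $A$ and almost every $(z,t)$, the parameter $(zA,t)$ has $M_m\le N^d$ for all $m$.
\end{lemma}

\begin{proof}
Along a word $w$, an orbit satisfies $z^{-k}x_k=A_{w_0\cdots w_{k-1}}x_0+r_k(z,t)$, where $r_k$ is polynomial in $1/z$ and linear in $t$. Suppose that at times $k_0<\dots<k_d$ it lies on bounding hyperplanes $\{\ell_j=1\}$. The $d+1$ functionals $\ell_j\circ A_{w_0\cdots w_{k_j-1}}$ satisfy a non-trivial linear relation, with coefficients $\alpha_j$ independent of $(z,t)$. Hence
\[\sum_j\alpha_j\big(z^{-k_j}-\ell_j(r_{k_j}(z,t))\big)=0 .\]
Setting $t=0$ shows that this is not an identity. So outside countably many hypersurfaces, no orbit along any word visits $\bigcup_i\partial Z_i$ more than $d$ times. The itineraries of a point can branch only at such visits.
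\end{proof}

\subsection{Reduction to an entropy inequality}
Let $\sigma$ be the shift on $\Omega=\{1,\dots,N\}^\Z$. We call $\omega^+=(\omega_k)_{k\ge0}$ the \emph{future} of $\omega$ and $(\omega_k)_{k<0}$ its \emph{past}. An ergodic measure on $\Omega$ has an entropy $h$, and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ for the cocycle $A_{\omega_0}$. Under (c2),
\begin{equation}\label{q:area}
\lambda_{d-1}+\lambda_d>0,\quad\text{and in particular }\lambda_{d-1}>0 .
\end{equation}

Let $\PP$ be the projective space of $\R^d$; inside a norm, its points stand for unit vectors. Let $Y$ be the compact space of sequences $(\omega_k,x_k,\xi_k)_{k\in\Z}$ with
\[x_k\in Z_{\omega_k},\qquad x_{k+1}=f_{\omega_k}(x_k),\qquad \xi_k=A_{\omega_k}^*\xi_{k+1}\in\PP,\]
and write $y_k=(x_k,\xi_k)$. For a shift invariant probability measure $\nu$ on $Y$ put
\[
F=H_\nu(\omega_{-1}\mid y_0,\omega^+),\quad \Lambda=\int\log J_{\omega_{-1}}d\nu,\quad \lambda^*=\int\log|A_{\omega_{-1}}^*\xi_0|\,d\nu .
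\]
Thus $F$ is the folding entropy in the sense of Ruelle \cite{Rue}. Since $(y_0,\omega^+)$ determines the whole forward sequence, it determines the ergodic component. So $F$, like $\Lambda$ and $\lambda^*$, is the average of its values over the ergodic components. If $\nu$ is ergodic, then $h$ and $\lambda_j$ refer to its projection to $\Omega$, and we have $F\le h$ and $\Lambda=\sum\lambda_j>0$.

We first check that Ruelle's inequality survives the discontinuities.

\begin{lemma}\label{l:ruelle}
If $\sup_mM_m<\infty$, then $h\le\sum_j\max(\lambda_j,0)$ for every ergodic $\nu$ on $Y$.
\end{lemma}

\begin{proof}
Fix $m$ and take a grid of cubes so small that each meets at most $M_m$ cylinders of length $m$. The image of a cube under $f_w$ meets at most $C_d\prod_j\max(s_j(A_w),1)$ cubes, where $s_j$ are the singular values. Code an orbit by the cubes containing the points $x_{km}$ and the words of length $m$ between them. This gives
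\[mh\le\log(C_dM_m)+\int\sum_j\log^+s_j(A_{\omega_0\cdots\omega_{m-1}})\,d\nu .\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{lemma}\label{l:var}
Suppose that every ergodic $\nu$ on $Y$ satisfies $F\le\Lambda$, with strict inequality if $\lambda^*\le0$. Then $\inf_mV_m(s)=0$ for some $s\in(0,\frac12)$.
\end{lemma}

\begin{proof}
Let $D$ be the compact set of pairs $(i,y)$ with $y=(x,\xi)\in f_i(Z_i)\times\PP$, and put $g(i,y)=(f_i^{-1}x,A_i^*\xi)$. For a probability measure $\pi$ on $D$, the entropy $H_\pi(i\mid y)$ is the infimum of $-\int\log q(i\mid y)\,d\pi$ over continuous positive probability kernels $q$. So it is concave and upper semicontinuous in $\pi$.

Call $\pi$ stationary if $y$ and $g(i,y)$ have the same law. Such a $\pi$ defines a stationary Markov chain, in which one draws $i$ given $y$ and moves to $g(i,y)$. Read backwards in time, this chain is an invariant measure on $Y$ under which $(\omega_{-1},y_0)$ has law $\pi$. By the Markov property, $F=H_\pi(i\mid y)$.

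Suppose that $\inf_mV_m(s)>0$ for all $s$. Fix $s$ and $m$, and let $y_0=(x,\xi)$ attain the maximum in $V_m(s)$. Draw $w=\omega_{-m}\cdots\omega_{-1}$ with probability proportional to its term in that sum, and put $y_{-k-1}=g(\omega_{-k-1},y_{-k})$. Let $\pi_m$ be the average of the laws of $(\omega_{-k-1},y_{-k})$ over $0\le k<m$. Since $y_{-k}$ is a function of $\omega_{-k},\dots,\omega_{-1}$, the chain rule and concavity give $H(w)\le mH_{\pi_m}(i\mid y)$. Hence
\[
\frac1m\log V_m(s)\le H_{\pi_m}(i\mid y)-\int\big(\log J_i+2s\log|A_i^*\xi|\big)\,d\pi_m .
\]
Any limit point of $(\pi_m)$ is stationary and satisfies $F-\Lambda\ge2s\lambda^*$. As $F\le\Lambda$, it has $\lambda^*\le0$. Taking a further limit as $s\to0$, we find an invariant measure with $F\ge\Lambda$ and $\lambda^*\le0$. Almost all its ergodic components have $F=\Lambda$, and a positive proportion have $\lambda^*\le0$. This is a contradiction.
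\end{proof}

\section{Coinciding pasts}

The entropy $F$ is large when many pasts lead to the same point. Any two given pasts do so only for a null set of parameters. But there are uncountably many pairs, and the relevant measures change with the parameter. In this section we find a single null set that works for all measures.

\subsection{A counting lemma}
By a \emph{process} we mean an ergodic stationary sequence $(\omega_k,u_k)_{k\in\Z}$ with $u_{k+1}=\phi_{\omega_k}(u_k)$, where $\phi_1,\dots,\phi_N$ are homeomorphisms of a Polish space. Write $h$ for the entropy of $(\omega_k)$ and $F=H(\omega_{-1}\mid u_0,\omega^+)$. The \emph{pair measure} $\QQ$ is the law of the pair $(\omega,\omega')$ obtained by drawing $(u_0,\omega^+)$ and then two conditionally independent pasts. If $F>0$, then $\QQ(\omega_{-1}\ne\omega'_{-1})>0$.

All pairs below have a common future. Given an integer $L\ge1$, an \emph{$n$-cell} is a set of pairs obtained by prescribing $\omega_{-Ln},\dots,\omega_{Ln-1}$ and $\omega'_{-n},\dots,\omega'_{-1}$.

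\begin{definition}
A \emph{test family} with constants $(L,a,b)$ consists of a set $G$ of pairs, an open polydisc $U\subset\C^r$ and vector valued holomorphic maps $\Delta_g$ on $U$, $g\in G$, such that for some $C$ and all $n$:
\begin{itemize}
\item[(f1)] $G$ meets at most $Ce^{bn}$ of the $n$-cells;
\item[(f2)] $|\Delta_g|\le C$, and $|\Delta_g-\Delta_{\tilde g}|\le Ce^{-an}$ if $g$ and $\tilde g$ are in the same $n$-cell.
\end{itemize}
For $\tau\in U$ put $G_\tau=\{g\in G:\Delta_g(\tau)=0,\ \Delta_g\not\equiv0\}$.
\end{definition}

\begin{lemma}\label{l:count}
Fix a test family. For almost every $\tau\in U\cap\R^r$, every process for which $G_\tau$ has positive outer $\QQ$-measure satisfies
\[2Lh+F\le b-a .\]
\end{lemma}

\begin{proof}
A zero of a non-zero analytic function is a simple zero of one of its derivatives. To be precise, let $D$ range over the operations of taking a partial derivative, of order $\ge0$, of the real or imaginary part of a component. If $g\in G_\tau$, then there are $D$, an index $j$, a rational $\delta>0$ and a closed rational cube $Q\subset U\cap\R^r$ containing $\tau$, such that
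\[D\Delta_g(\tau)=0\qquad\text{and}\qquad|\partial_jD\Delta_g|\ge\delta\ \text{ on }Q .\]
Fix one of the countably many choices of $(D,j,\delta,Q)$. Let $G'\subset G$ consist of the pairs satisfying the second condition, and for $\tau\in Q$ let $G'(\tau)$ consist of those satisfying both.

In each $n$-cell that meets $G'$, choose some $g_0\in G'$. If the cell meets $G'(\tau)$, then $|D\Delta_{g_0}(\tau)|\le C'e^{-an}$ by (f2) and Cauchy's estimates. Because of the lower bound on $\partial_jD\Delta_{g_0}$, this confines $\tau$ to a subset of $Q$ of measure $O(e^{-an})$. By (f1), Markov's inequality and the Borel--Cantelli Lemma, for almost every $\tau\in Q$ the set $G'(\tau)$ meets at most $n^2e^{(b-a)n}$ cells for all large $n$. So for almost every $\tau$, the set $G_\tau$ is covered by countably many sets with this property.

Now take any process and any $\varepsilon>0$. Given the symbols in between, $u_0$ and $u_{-k}$ determine each other. By the chain rule and the Ergodic Theorem, the conditional probability of $\omega'_{-n}\cdots\omega'_{-1}$ given $(u_0,\omega^+)$ is therefore $e^{-Fn+o(n)}$ almost surely. Combine this with the Shannon--McMillan Theorem for $\omega$. After discarding a set of $\QQ$-measure $o(1)$, each $n$-cell has mass at most $e^{-(2Lh+F-\varepsilon)n}$. Thus a set of positive outer measure meets at least $ce^{(2Lh+F-\varepsilon)n}$ cells for large $n$, with $c>0$. Comparing the two bounds proves the lemma.
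\end{proof}

Let $\mathcal M$ be the countable set of Markov measures on $\Omega$ of finite order with positive rational transition probabilities. For every ergodic measure and every $b_1>h$ there is a $p\in\mathcal M$ such that almost every $\omega$ satisfies
\begin{equation}\label{q:markov}
p[\omega_{-n}\cdots\omega_{n-1}]\ge C^{-1}e^{-2b_1n},\qquad p[\omega_{-n}\cdots\omega_{-1}]\ge C^{-1}e^{-b_1n}
\end{equation}
for some $C=C(\omega)$ and all $n$. Indeed, approximate the conditional probabilities of the measure and apply the Ergodic Theorem. We will use this to obtain (f1).

\subsection{The slow direction}
Put $B_n(\omega)=A_{\omega_{-1}}\cdots A_{\omega_{-n}}$. Choose a direction $\theta_n(\omega)\in\PP$, depending only on $\omega_{-n},\dots,\omega_{-1}$, that minimises $|B_n^*\xi|$. Consider an ergodic measure with $\gamma:=\lambda_{d-1}-\lambda_d>0$. By Oseledets' Theorem there is almost surely a unique direction $\theta(\omega)$ in which $B_n^*$ has exponent $\lambda_d$. It satisfies
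\begin{equation}\label{q:theta}
\theta(\sigma^{-n}\omega)=B_n^*\theta(\omega),\qquad \operatorname{dist}(\theta_n(\omega),\theta(\omega))\le e^{-\gamma n+o(n)} .
\end{equation}
We define
\[F_\theta=H(\omega_{-1}\mid\theta,\omega^+)\le h .\]
Neither $\theta$ nor $F_\theta$ changes if $A$ is replaced by $zA$.

Suppose that $\nu$ is ergodic on $Y$ and $\lambda^*\le0$. As $\lambda^*$ is the exponent of $B_n^*\xi_0$, it follows from \eqref{q:area} that
\begin{equation}\label{q:slow}
\lambda^*=\lambda_d<\lambda_{d-1},\qquad\xi_0=\theta(\omega)\ \text{ a.s.},\qquad F\le F_\theta .
\end{equation}

\subsection{Varying the scale and the translations}

\begin{proposition}\label{p:offset}
Fix $A$. For almost every $\tau=(z,t)$ with $(zA,t)\in\mathcal A$, every ergodic $\nu$ on $Y$ with $\lambda_d<0$ and $F>0$ satisfies $F\le h+\lambda_d$. If moreover $\lambda^*\le0$, then $F\le F_\theta+\lambda_d$.
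\end{proposition}

\begin{proof}
\emph{The point as a function of the parameter.} Let $A^n(\omega)$, $n\in\Z$, be the cocycle generated by $A_{\omega_0}$. Call $\omega$ regular if it is Lyapunov regular and its smallest exponent is simple. In that case let $\pi_j$ be the projection onto the corresponding Oseledets line at $\sigma^j\omega$, along the other Oseledets spaces. These notions do not depend on $\tau$. Put
\begin{multline}\label{q:series}
x_k(\omega,\tau)=\sum_{j\le k}z^{k-j}A^{k-j}(\sigma^j\omega)\pi_jt_{\omega_{j-1}}\\
-\sum_{j>k}z^{k-j}A^{k-j}(\sigma^j\omega)(1-\pi_j)t_{\omega_{j-1}} .
\end{multline}
Where these series converge, $x_{k+1}=zA_{\omega_k}x_k+t_{\omega_k}$. For a pair $g=(\omega,\omega')$ of regular sequences let
\[\Delta_g(\tau)=x_0(\omega,\tau)-x_0(\omega',\tau).\]
This is a Laurent series in $z$ with constant term $\pi_0t_{\omega_{-1}}-\pi_0't_{\omega'_{-1}}$. If $\omega_{-1}\ne\omega'_{-1}$, this term is a non-zero linear function of $t$. Then $\Delta_g\not\equiv0$ on any polydisc where the series converge absolutely.

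\emph{The test families.} Consider continuous positive probability kernels $q(i\mid\zeta,\omega^+)$, $\zeta\in\PP$, that depend on finitely many symbols of $\omega^+$. Fix a countable dense set $\mathcal K$ of them, containing a dense set of those that do not depend on $\zeta$. For $q\in\mathcal K$ put
\[q_n(\omega,\zeta)=\prod_{k=0}^{n-1}q\big(\omega_{-k-1}\mid B_k(\omega)^*\zeta,\ (\sigma^{-k}\omega)^+\big).\]
For fixed $\zeta$ and $\omega^+$ this is a probability distribution on the words $\omega_{-n}\cdots\omega_{-1}$.

Take $p\in\mathcal M$, $q\in\mathcal K$, positive integers $C,L$, positive rationals $a,\varepsilon,b_1,b_2$ and a rational polydisc $U\subset\C^{1+dN}$ on which $z\ne0$. Let $G$ consist of the pairs of regular sequences with the following properties, for all $n\ge0$.
\begin{itemize}
\item[(g1)] For both sequences, the series \eqref{q:series} converge absolutely on $U$. Throughout $U$ we have $|x_{\pm n}|\le Ce^{\varepsilon n}$ and
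\[|v|\le Ce^{-(a+\varepsilon)n}\max\big(|z^nA^nv|,\,|z^{-n}A^{-n}v|\big)\quad\text{for all }v\in\C^d .\]
\item[(g2)] The sequence $\omega$ satisfies \eqref{q:markov}, and $q_n(\omega',\theta_{Ln}(\omega))\ge C^{-1}e^{-b_2n}$.
\end{itemize}
By (g2) there are at most $Ce^{2Lb_1n}$ choices for $\omega_{-Ln},\dots,\omega_{Ln-1}$. For large $n$, each leaves at most $Ce^{b_2n}$ choices for $\omega'_{-n},\dots,\omega'_{-1}$. So (f1) holds with $b=2Lb_1+b_2$.

Suppose that two sequences satisfying (g1) agree on $[-n,n)$, and let $v$ be the difference of their points $x_0$. Then $z^{\pm n}A^{\pm n}v$ is the difference of their points $x_{\pm n}$, so $|v|\le2C^2e^{-an}$. This gives (f2). We have defined countably many test families, and we discard the null sets that Lemma~\ref{l:count} assigns to them.

\emph{Applying the lemma.} Take a remaining parameter $\tau$ and a measure $\nu$ as in the statement. Let $\QQ$ be the pair measure of the process $(\omega_k,y_k)$. By \eqref{q:area}, $\lambda_{d-1}>|\lambda_d|$. For every $\eta>0$, Oseledets' Theorem gives almost surely, for $n\ge0$ and $j\in\Z$,
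\begin{align*}
\|z^nA^n(\sigma^j\omega)\pi_j\|&\le C(\omega)\,e^{(\lambda_d+\eta)n+\eta|j|},\\
\|z^{-n}A^{-n}(\sigma^j\omega)(1-\pi_j)\|&\le C(\omega)\,e^{(-\lambda_{d-1}+\eta)n+\eta|j|}.
\end{align*}
Hence, for any $a<|\lambda_d|$, we can choose $\varepsilon$ and then $U\ni\tau$ so small that (g1) holds almost surely, with $C$ depending on the pair. The actual orbit $(x_k)$ is bounded, so the last inequality in (g1) forces it to equal $(x_k(\omega,\tau))$. The two pasts were drawn for the same $x_0$, and therefore $\Delta_g(\tau)=0$ for $\QQ$-almost every $g$.

For the first claim, take $L=1$ and any $b_1,b_2>h$. Then (g2) holds almost surely for a suitable $p$ and a suitable $q$ not depending on $\zeta$.

For the second claim, choose $L$ such that $e^{L\gamma}$ exceeds the Lipschitz constants of all $A_i^*$ on $\PP$. Take $b_1>h$ and $b_2>F_\theta$, and choose $q\in\mathcal K$ with
\[-\int\log q(\omega_{-1}\mid\theta,\omega^+)\,d\nu<b_2 .\]
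By \eqref{q:slow} we have $\theta(\omega)=\theta(\omega')$. By \eqref{q:theta} and the choice of $L$, the distance between $B_k(\omega')^*\theta_{Ln}(\omega)$ and $\theta(\sigma^{-k}\omega')$ tends to $0$ as $n\to\infty$, uniformly in $k<n$. Since $\log q$ is uniformly continuous, the Ergodic Theorem again shows that (g2) holds almost surely.

In both cases $\QQ(\omega_{-1}\ne\omega'_{-1})>0$, so for some $C$ the set $G_\tau$ has positive outer measure. Lemma~\ref{l:count} gives
\[2Lh+F\le2Lb_1+b_2-a .\]
Let $a\to|\lambda_d|$ and $b_1\to h$, and let $b_2$ tend to $h$ or to $F_\theta$ respectively.
\end{proof}

\section{Separating linear parts}

For the fat baker's map the direction $\theta$ is constant, so $F_\theta=h$. We now show that it is enough for $\theta$ to carry some information about the past, however little.

\begin{definition}
A tuple $A\in GL_d(\R)^N$ is \emph{separating} if $F_\theta<h$ for every ergodic measure on $\Omega$ with $h>0$ and $\lambda_{d-1}>\lambda_d$.
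\end{definition}

\begin{proposition}\label{p:sep}
If $A$ is separating, then $(zA,t)\in\mathcal V$ for almost every $(z,t)$ with $(zA,t)\in\mathcal A$.
\end{proposition}

\begin{proof}
Take $(z,t)$ as in Lemma~\ref{l:mult} and Proposition~\ref{p:offset}. As $M_m$ is bounded, it suffices to verify the hypothesis of Lemma~\ref{l:var}. Let $\nu$ be ergodic. Since $\Lambda>0$, we may assume that $F>0$, and then $h>0$.

If $\lambda_d\ge0$, then $F\le h\le\Lambda$ by Lemma~\ref{l:ruelle}. If also $\lambda^*\le0$, then $F\le F_\theta<h$ by \eqref{q:slow}.

If $\lambda_d<0$, then Lemma~\ref{l:ruelle} and \eqref{q:area} give $h+\lambda_d\le\Lambda$. So $F\le\Lambda$ by Proposition~\ref{p:offset}. If also $\lambda^*\le0$, then $F\le F_\theta+\lambda_d<\Lambda$.
\end{proof}

\subsection{Tuples with an invariant cone}
We say that $A$ \emph{has an invariant cone} if there is a closed convex cone $\mathcal C$, with non-empty interior and containing no line, such that each $(A_i^*)^{-1}$ maps $\mathcal C\setminus\{0\}$ into $\operatorname{int}\mathcal C$ or into $-\operatorname{int}\mathcal C$. This is an open condition, invariant under scaling. In the plane it is equivalent to the existence of such a cone for the $A_i$ themselves.

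\begin{lemma}\label{l:cone}
Almost every tuple with an invariant cone is separating.
\end{lemma}

\begin{proof}
Countably many cones suffice, so fix $\mathcal C$ and the signs. We use the matrices $P_i=\pm(A_i^*)^{-1}$ as parameters. They range over the convex open set $\mathcal O$ of tuples mapping $\mathcal C\setminus\{0\}$ into $\operatorname{int}\mathcal C$. In an affine chart of $\PP$, the cone is a compact convex set $K$. By Birkhoff's Theorem the $P_i$ contract its Hilbert metric uniformly. So $P_{\omega_{-1}}\cdots P_{\omega_{-n}}K$ shrinks to a point $\Theta(\omega,P)$. This is the dominant direction of the products $\pm(B_n^*)^{-1}$, so it equals $\theta(\omega)$.

Each point of $\mathcal O$ lies in a complex polydisc $U$ on which all products of some fixed length map a convex complex neighbourhood of $K$ into itself, with derivative at most $\frac12$. Thus $\Theta(\omega,\cdot)$ is holomorphic and uniformly bounded on $U$. It is determined by $\omega_{-n},\dots,\omega_{-1}$ up to $O(e^{-an})$, where $a=a(U)>0$. Countably many such polydiscs cover $\mathcal O$.

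Put $\Delta_g=\Theta(\omega,\cdot)-\Theta(\omega',\cdot)$. This function is real analytic on the connected set $\mathcal O$, which contains tuples for which the sets $P_iK$ are pairwise disjoint. Hence $\Delta_g\not\equiv0$ on $U$ if $\omega_{-1}\ne\omega'_{-1}$. For $p\in\mathcal M$ and rational $b_1,C$, the pairs whose two members satisfy \eqref{q:markov} form a test family with constants $(1,a,3b_1)$.

Take $P$ outside the corresponding null sets and an ergodic measure with $F_\theta>0$. Lemma~\ref{l:count}, applied to the process $(\omega_k,\theta(\sigma^k\omega))$, gives $2h+F_\theta\le3b_1-a$ for every rational $b_1>h$. So $F_\theta\le h-a$.
\end{proof}

\subsection{Algebraic tuples}
Without a cone, $\theta$ need not depend analytically on $A$, and we use arithmetic instead. Call $A$ \emph{free} if $A_1^*,\dots,A_N^*$ freely generate a free group in which non-commuting elements have no common complex eigenvector. By Shemesh's criterion \cite{She}, two real $d\times d$ matrices $g,g'$ have no common complex eigenvector if and only if the matrix
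\[S(g,g')=\sum_{k,l=1}^{d-1}[g^k,g'^{\,l}]^*\,[g^k,g'^{\,l}]\]
is invertible, where $[u,v]=uv-vu$.

\begin{lemma}\label{l:alg}
A free tuple with algebraic entries is separating.
\end{lemma}

\begin{proof}
We claim that there is a $\delta\in(0,1)$ such that for all $e,e'\in\PP$ and $m\ge1$,
\begin{equation}\label{q:few}
\#\{u:|u|=m,\ \operatorname{dist}(A_u^*e,e')\le\delta^m\}\le4m+1 .
\end{equation}
Below, the constants $C_j$ depend only on $A$. Let $u_0,u,u'$ belong to this set, and put $g=(A_{u_0}^*)^{-1}A_u^*$ and $g'=(A_{u_0}^*)^{-1}A_{u'}^*$. Both move $e$ by at most $(C_1\delta)^m$. Since $g$ and $g'$ have norm $e^{O(m)}$, it follows that $|S(g,g')e|\le(C_2\delta)^m$, and so $|\det S(g,g')|\le(C_3\delta)^m$.

This determinant lies in a fixed number field, and its denominator and conjugates are $e^{O(m)}$. By Liouville's inequality it is either $0$ or at least $C_4^{-m}$ in modulus. For small $\delta$ it must vanish, so $g$ and $g'$ commute. Thus, as $u$ varies, the distinct elements $g$ all lie in one cyclic subgroup of the free group. They have length at most $2m$, and \eqref{q:few} follows.

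Now take an ergodic measure with $h>0$ and $\gamma>0$, and an integer $L$ with $e^{-L\gamma}<\delta$. Let $u=\omega_{-m}\cdots\omega_{-1}$ and let $v$ be the word of length $Lm$ preceding it. By \eqref{q:theta}, with probability tending to $1$, the direction $A_u^*\theta(\omega)=\theta(\sigma^{-m}\omega)$ is within $\delta^m$ of $\theta_{Lm}(\sigma^{-m}\omega)$. The latter depends only on $v$. So \eqref{q:few} gives $H(u\mid v,\theta)=o(m)$. By the chain rule,
\[(L+1)mF_\theta=H(u,v\mid\theta,\omega^+)\le H(v)+H(u\mid v,\theta)=Lmh+o(m).\]
Hence $F_\theta\le\frac L{L+1}h<h$.
\end{proof}

\begin{lemma}\label{l:dense}
Free tuples with algebraic entries are dense in $GL_d(\R)^N$.
\end{lemma}

\begin{proof}
We first find a non-empty open set of free tuples. Let $\Gamma$ be the free group of rank $N$. We use the following facts on representations $\Gamma\to GL_d(\R)$ that are Anosov with respect to full flags, see \cite{Lab} and \cite{GW}. They form an open set. Each has a continuous equivariant map $x\mapsto(\zeta^1(x)\subset\dots\subset\zeta^d(x))$ from $\partial\Gamma$ to the full flags, which depends continuously on the representation. Every $g\ne1$ has real eigenvalues of distinct moduli, with eigenlines $\zeta^j(g^+)\cap\zeta^{d+1-j}(g^-)$, where $g^\pm\in\partial\Gamma$ are its fixed points.

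An example is given by a Schottky subgroup of $SL_2(\R)$ acting on binary forms of degree $d-1$. Here $\zeta^j(x)$ consists of the forms vanishing to order at least $d-j$ at $x$. A non-zero form has at most $d-1$ zeros, so for distinct $x,x',x''\in\partial\Gamma$,
\begin{equation}\label{q:triple}
\zeta^j(x)\cap\zeta^{d+1-j}(x')\cap\zeta^{d-1}(x'')=\{0\},\qquad1\le j\le d .
\end{equation}
As $\Gamma$ acts cocompactly on triples of distinct boundary points, \eqref{q:triple} persists for all nearby representations. If $g$ and $g'$ do not commute, then their four fixed points are distinct. Every eigenline of $g'$ lies in $\zeta^{d-1}(g'^+)$ or in $\zeta^{d-1}(g'^-)$, so by \eqref{q:triple} it is not an eigenline of $g$. Taking transposes of the generators, we get the desired open set $W$.

The two real embeddings of $\mathbb Q(\sqrt2)$ send this field to a dense subset of $\R^2$. So the tuples over $\mathbb Q(\sqrt2)$ whose Galois conjugate lies in $W$ are dense. They are free, since conjugation preserves both group relations and the invertibility of $S(g,g')$.
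\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $d\ge2$, fix the partition $Z_1,\dots,Z_N$, and let $\mathcal A$ be the set of piecewise affine maps satisfying {\rm(c1)} and {\rm(c2)}. There is an open and dense set $\mathcal V\subset\mathcal A$ such that every map in $\mathcal V$ satisfies {\rm(i)--(iii)} of Proposition~\ref{p:gap}. In particular, it has finitely many ergodic acips, their basins cover almost all of $X$, and they mix exponentially up to a period. Moreover,
\begin{itemize}
\item[(a)] $\mathcal V$ contains Lebesgue almost every $(A,t)\in\mathcal A$ for which $A$ has an invariant cone;
\item[(b)] for every free tuple $A$ with algebraic entries, $(zA,t)\in\mathcal V$ for almost every $(z,t)$ with $(zA,t)\in\mathcal A$.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in Section 2 that $\mathcal V$ is open and that its maps satisfy (i)--(iii). Part (b) follows from Lemma~\ref{l:alg} and Proposition~\ref{p:sep}, and with Lemma~\ref{l:dense} it shows that $\mathcal V$ is dense.

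For (a), let $E$ be the Borel set of parameters in $\mathcal A\setminus\mathcal V$ with an invariant cone. By Lemma~\ref{l:cone}, Proposition~\ref{p:sep} and Fubini's Theorem, the set $\{(A,z,t):(zA,t)\in E\}$ is null. Each of its slices with $z$ fixed is a linear copy of $E$, so $E$ is null.
\end{proof}

\begin{remark}
The same argument would give $\mathcal V$ full measure in all of $\mathcal A$ if almost every tuple were separating, which we have not proved. For $d\ge3$ we also leave open whether (c2) can be weakened to $J_i>1$. With several negative exponents, the method of Proposition~\ref{p:offset} gains only one of them.
\end{remark}

\section{Natural extensions and examples}

\subsection{The natural extension}
In \cite{BK} the natural extension is obtained by stacking strips over the levels of the Hofbauer tower. Once a density is available, the stacking can be done over $X$ itself, as for the generalised baker's transformations of \cite{Bos}. Let $T$ belong to $\mathcal V$ and let $\rho$ be the density of an ergodic acip $\mu$. Then $\rho=\sum_i\rho_i$, where $\rho_i=J_i^{-1}(1_{Z_i}\rho)\circ f_i^{-1}$. On $R=\{(x,r):x\in X,\ 0\le r<\rho(x)\}$ define
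\[\tilde T(x,r)=\Big(f_i(x),\ \frac r{J_i}+\sum_{j<i}\rho_j(f_i(x))\Big),\qquad x\in\operatorname{int}Z_i .\]

\begin{corollary}
The map $\tilde T$, with Lebesgue measure on $R$, is the natural extension of $(X,\mu,T)$. Some power of $\tilde T$ splits into finitely many $K$-automorphisms.
\end{corollary}

\begin{proof}
Each branch of $\tilde T$ preserves volume. Over a point $x$ the images of the branches are consecutive intervals of lengths $\rho_i(x)$, which fill $[0,\rho(x))$. So $\tilde T$ is invertible almost everywhere, and it projects to $T$.

Suppose that the orbits of $(x,r)$ and $(x,r')$ have the same projection $(x_k)_{k\in\Z}$. Then $|r-r'|\le(\min_iJ_i)^{-n}\rho(x_{-n})$ for all $n$. By Poincar\'e recurrence this forces $r=r'$, outside a null set. So the extension is the natural one. The last claim follows from Proposition~\ref{p:gap}(iii), as the natural extension of an exact map is a $K$-automorphism \cite{Roh}.
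\end{proof}

\subsection{Examples}

\begin{ex}
The fat baker's map \eqref{q:baker} lies in the closure of $\mathcal A$ and has an invariant cone. So for \emph{every} $\lambda\in(\frac12,1)$, almost every small affine perturbation of its two branches that satisfies (c1) has an acip. The perturbed maps need not be skew products or have a Markov partition. They still contract a direction uniformly, so the area of $f_w(Z_w)$ tends to $0$ uniformly as $|w|\to\infty$. Each level of the Hofbauer tower is therefore reached from the base at only finitely many times. These acips thus exist although Lebesgue measure is not liftable.
\end{ex}

\begin{ex}
The area expanding skew product in \cite[Example 2]{BK} has no acip, since Lebesgue measure collapses onto a segment. Its linear parts are $\operatorname{diag}(2,\frac35)$ and $\operatorname{diag}(2,\frac32)$, so it too lies in the closure of $\mathcal A$ and has an invariant cone. By Theorem~\ref{t:main}(a), for almost every nearby map in $\mathcal A$, almost every orbit is generic for an acip.
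\end{ex}

\begin{ex}
If $d=2$ and some $A_i$ has non-real eigenvalues, then no nearby tuple has an invariant cone. The branches may then turn expanded directions into contracted ones. As long as all Jacobians exceed $1$, Theorem~\ref{t:main} still applies to an open and dense set of these maps.
\end{ex}

\end{document}
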